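\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\colim}{colim}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
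\newcommand{\W}{\mathscr{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Bounded t-structures and coherence]{Bounded t-structures on the category of perfect complexes without Noetherian or dimension hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a commutative ring whose maximal ideals have finite grade, for instance any ring of finite Krull dimension. We prove that the perfect complexes over $R$ carry a bounded t-structure if and only if $R$ is coherent and regular. This is false for general commutative rings: we construct a local domain which is not coherent and whose perfect complexes carry a bounded t-structure. We also remove the dimension hypothesis from Neeman's solution of the conjecture of Antieau, Gepner and Heller, so that a Noetherian scheme is regular exactly when its perfect complexes carry a bounded t-structure.
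\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A bounded t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{bbd}, builds a triangulated category out of the shifts of a single abelian category. For the category $\Perf(R)$ of perfect complexes over a commutative ring, the obvious candidate is given by the usual truncation of complexes. This works precisely when every finitely presented $R$-module is perfect, that is, when $R$ is coherent and its finitely presented modules have finite projective dimension. We then call $R$ \textbf{regular coherent}. The subject of this paper is whether $\Perf(R)$ can have a bounded t-structure when the obvious one is not available.

Antieau, Gepner and Heller \cite{agh} found obstructions to bounded t-structures in negative $K$-theory. They conjectured that a finite-dimensional Noetherian scheme $X$ is regular as soon as $\Perf(X)$ has a bounded t-structure. Smith \cite{smith} proved the affine case, and Neeman \cite{neeman} proved the whole conjecture, also for complexes with support in a closed subset. His theorem has been extended in two directions. Biswas, Chen, Manali Rahul, Parker and Zheng \cite[1.8, 1.9]{bcmpz} replace the Noetherian and dimension hypotheses by a bound on the finitistic dimension, and conclude that bounded pseudo-coherent complexes are perfect. Clark, Lank, Manali Rahul and Parker \cite[1.3]{clmp} treat Noetherian schemes of any dimension, but only for t-structures compatible with the tensor product. This covers all Noetherian rings; see also \cite{sahoo} for tensor t-structures.

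None of these results shows that a ring is coherent, since pseudo-coherent complexes do not see the finitely presented modules for which coherence fails. Our first theorem does. The grade of a prime ideal is recalled in section \ref{sec:prelim}. It is at most the height of the prime, and at most the finitistic dimension of the ring.

\begin{thm}\label{rings}
Let $R$ be a commutative ring satisfying one of the following conditions.
\begin{enumerate}
\item Every maximal ideal of $R$ has finite grade. This holds if the local rings of $R$ have finite Krull dimension, or if $R$ has finite finitistic dimension.
\item $R$ is a filtered colimit of Noetherian rings along flat maps.
\end{enumerate}
Then $\Perf(R)$ admits a bounded t-structure if and only if $R$ is regular coherent.
\end{thm}

One would like to have this for every commutative ring. Our main result is that such a statement is false.

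\begin{thm}\label{counter}
There is a countable local domain $R$, which is an increasing union of regular local rings, such that $\Perf(R)$ admits a bounded t-structure and $R$ is not coherent. In fact $R$ has an ideal with three generators which is not finitely presented.
\end{thm}

What does hold for every commutative ring is that $R$ is regular coherent if and only if $\Perf(R)$ has a bounded t-structure whose Thomason filtration has empty intersection (corollary \ref{general}). For schemes, we remove the dimension hypothesis from Neeman's theorem, with no condition on the t-structure.

\begin{thm}\label{schemes}
Let $X$ be a Noetherian scheme, of any dimension, and let $Z\subseteq X$ be closed. Then $\Perf_Z(X)$ admits a bounded t-structure if and only if $Z$ lies in the regular locus of $X$.
\end{thm}

Along the way we obtain a list of all t-structures on the perfect complexes over a Noetherian ring. The singular case below is contained in \cite[1.3]{clmp}. In finite dimension the regular case is due to Alonso Tarr\'io, Jerem\'ias L\'opez and Saor\'in \cite[6.9]{ajs}.

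\begin{thm}\label{classification}
Let $R$ be a Noetherian ring, of any dimension, with connected spectrum. If $R$ is singular, then the only aisles in $\Perf(R)$ are $0$ and $\Perf(R)$. If $R$ is regular, then the remaining t-structures are all bounded. They correspond bijectively to the functions $\varphi\colon\Spec R\to\mathbb{Z}$ such that $\varphi$ and $\hgt-\varphi$ are both order preserving.
\end{thm}

The proof of theorem \ref{rings}(1) rests on one observation. Given a finitely presented module which is not perfect, truncating a Koszul-type presentation of it produces another such module, supported one step deeper in the Thomason filtration (lemma \ref{deeper}). By quasi-compactness, some prime then lies in every step of the filtration, and such a prime has infinite grade.

For theorem \ref{counter} we arrange that this process never stops. We build a tower of regular local rings whose maps fail to be flat only in higher and higher codimension. At each stage we must provide one perfect complex with a truncation triangle that survives all later stages, and also add new syzygies to a fixed ideal. To do both we need ring extensions over which a module acquires arbitrarily large projective dimension, while the projective dimension of the unmixed quotient of a module stays bounded. These are constructed in appendix \ref{sec:app}.

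Question 2 of \cite{bcmpz} asks whether a left coherent ring is left regular when its perfect complexes have a bounded t-structure. Theorem \ref{rings} gives a positive answer for the commutative rings that it covers, and example \ref{noncomm} gives a negative answer for noncommutative rings. We do not know the answer for commutative coherent rings outside the range of theorem \ref{rings}.

\subsection{Notation and conventions}

Rings are commutative, except in example \ref{noncomm}. A regular ring is Noetherian. Complexes are indexed cohomologically, tensor products of complexes are derived, and $P^\vee$ is the dual of a perfect complex $P$. The symbols $\D^{\leq n}$, $\D^{\geq n}$ and $\tau^{\leq n}$ always refer to the standard t-structure. We write $\Perf_Z(X)$ for the perfect complexes on $X$ that are acyclic outside $Z$.

Set $\tp E=\sup\{i \mid \HH^i(E)\neq0\}$, with $\tp 0=-\infty$. The top cohomology module of a perfect complex is finitely presented. By Nakayama's lemma, for perfect complexes over a local ring, $\tp$ is additive on tensor products and unchanged by base change along local homomorphisms. For a module $M$ over a regular local ring, finitely generated, we have $\tp M^\vee=\pd M$.

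\section{Preliminaries on t-structures and grade}\label{sec:prelim}

\begin{definition}
A \textbf{t-structure} on a triangulated category is a pair $(\U,\V)$ of strictly full subcategories, the \textbf{aisle} and the \textbf{coaisle}, with the following properties.
\begin{enumerate}
\item $\U[1]\subseteq\U$ and $\V[-1]\subseteq\V$.
\item $\Hom(\U,\V[-1])=0$.
\item Each object $P$ lies in a \textbf{truncation triangle} $A\to P\to B$ with $A\in\U$ and $B\in\V[-1]$.
\end{enumerate}
It is \textbf{bounded} if each $P$ satisfies $P[n]\in\U$ and $P[-n]\in\V$ for some $n$.
\end{definition}

Truncation triangles are functorial, and $\U$ is the left orthogonal of $\V[-1]$, see \cite[1.3]{bbd}. If $(\U,\V)$ is a bounded t-structure on $\Perf_Z(X)$, then so is $(\V^\vee,\U^\vee)$.

Let $I\subseteq R$ be a finitely generated ideal and let $W=V(I)$. We write $\RG_W$ for the tensor product with the stable Koszul complex on a set of generators of $I$. This functor preserves $\D^{\geq n}$. It is right adjoint to the inclusion of the complexes with cohomology supported on $W$ \cite[Tag 0A6R]{stacks}.

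\begin{definition}
The \textbf{grade} of a finitely generated ideal $I$ is the infimum of the $i$ with $\HH^i(\RG_{V(I)}R)\neq0$. The grade of a prime $\fp$ is the supremum of the grades of the finitely generated ideals $I\subseteq\fp$. A point of a scheme has \textbf{finite grade} if it corresponds to a prime of finite grade in some affine neighbourhood.
\end{definition}

This is the usual notion of grade for non-Noetherian rings, see \cite[section 2]{hm}. For $I\subseteq \fp$ the complex $\RG_{V(I)}R_\fp$ is non-zero, and we have the following bounds.
\begin{enumerate}
\item $\grade\fp\leq\hgt\fp$, since \v{C}ech cohomology vanishes above the Krull dimension \cite[2.4]{hm}.
\item If $\fp$ is minimal over an ideal $J$ with $r$ generators, then $\grade\fp\leq r$. Indeed $\RG_{V(J)}\RG_{V(I)}R_\fp=\RG_{V(J)}R_\fp$ is non-zero and lies in $\D^{\leq r}$.
\item $\grade\fp$ is at most the finitistic dimension of $R$, the supremum of the projective dimensions of perfect modules. Indeed, if $\grade I\geq g$, then the terms of degree at most $g$ in the dual Koszul complex of $I$ form a free resolution of length $g$ which is minimal at $\fp$.
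\end{enumerate}

For a perfect complex $Y$ over $R$, set
\[ W_n(Y)=\{\fp \mid \tp Y_\fp\geq n\}=\bigcup_{i\geq n}\Supp\HH^i(Y). \]
These sets commute with base change, and $Y$ is defined over a Noetherian subring. So each $W_n(Y)$ is the zero set of a finitely generated ideal.

\begin{lem}\label{depth}
Let $W\subseteq\Spec R$ be the zero set of a finitely generated ideal, let $E$ be a bounded below complex, and let $n,s\in\mathbb{Z}$. Suppose that for each $\fp\in W$ there is a perfect complex $Y$ with $\tp Y_\fp\geq n$ and $\RHom(Y,E)\in\D^{\geq s}$. Then $\RG_WE\in\D^{\geq n+s}$.
\end{lem}

\begin{proof}
We may assume that $E'=\RG_WE$ is non-zero. Let $\HH^m(E')$ be its lowest non-zero cohomology. Choose a non-zero $v\in\HH^m(E')$ and a prime $\fp$ minimal over the annihilator of $v$. Then $\fp\in W$. Take $Y$ as in the statement and put $t=\tp Y_\fp$.

The $R_\fp$-module $\HH^t(Y_\fp)$ is finitely presented and non-zero. It surjects onto $R_\fp/J$, where $J\subseteq\fp R_\fp$ is generated by the entries of a minimal presentation. A power of $J$ kills $v$ in $\HH^m(E'_\fp)$, so $R_\fp v$ has a non-zero element killed by $J$. Therefore
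\[ \HH^{m-t}(\RHom(Y,E'))_\fp=\Hom_{R_\fp}(\HH^t(Y_\fp),\HH^m(E'_\fp))\neq0. \]
But $\RHom(Y,E')=\RG_W\RHom(Y,E)$ lies in $\D^{\geq s}$. Hence $m\geq t+s\geq n+s$.
\end{proof}

\section{Results on truncations}

In this section $R$ is any commutative ring and $(\U,\V)$ is a t-structure on $\Perf(R)$. Its \textbf{Thomason filtration} is the decreasing family of specialization closed sets
\[ Z^n=\bigcup_{Y\in\U}W_n(Y),\qquad n\in\mathbb{Z}. \]
We put $Z^\infty=\bigcap_nZ^n$. Such filtrations classify the compactly generated t-structures on $\D(R)$, by \cite{ajs} in the Noetherian case and by Hrbek \cite{hrbek} in general. We only need the following small part of that theory, which we prove directly.

\begin{lem}\label{basic}
Let $W$ be the zero set of a finitely generated ideal.
\begin{enumerate}
\item If $W\subseteq Z^n$ and $B\in\V[-1]$, then $\RG_WB\in\D^{\geq n+1}$.
\item A perfect complex $P$ lies in $\U$ if and only if $W_n(P)\subseteq Z^n$ for all $n$.
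\item If $P$ is supported on $W$, then so are all terms of its truncation triangle.
\item If the t-structure is bounded, then $Z^n=\Spec R$ for $n\ll0$, and every prime in $Z^\infty$ has infinite grade.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $Y\in\U$ we have $\RHom(Y,B)\in\D^{\geq1}$, so lemma \ref{depth} applies.

(2) The condition is necessary by definition. If it holds and $B\in\V[-1]$, then (1) gives
\[ \Hom(\HH^n(P)[-n],B)=\Hom(\HH^n(P)[-n],\RG_{W_n(P)}B)=0 \]
for every $n$. Hence $\Hom(P,B)=0$ and $P\in\U$.

(3) If $f\in R$ vanishes on $W$, then a power of $f$ acts as zero on $P$. By functoriality it acts as zero on both truncations.

(4) Choose $b$ with $R[b]\in\U$ and $R[-b]\in\V$. The first condition gives $Z^{-b}=\Spec R$. The second gives $\RHom(Y,R)\in\D^{\geq-b}$ for all $Y\in\U$. By lemma \ref{depth}, a finitely generated ideal defining $W_n(Y)$ has grade at least $n-b$. So every prime of $Z^n$ has grade at least $n-b$.
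\end{proof}

\begin{lem}\label{deeper}
Let $M$ be a finitely presented module with support $W\subseteq Z^n$. If every finitely presented module with support in $W\cap Z^{n+1}$ is perfect, then $M$ is perfect.
\end{lem}

\begin{proof}
Choose a finite free presentation of $M$, viewed as a complex in degrees $-1$ and $0$. Tensor it with the Koszul complex on generators of the zeroth Fitting ideal of $M$, an ideal which kills $M$ and has zero set $W$. After a shift we get a perfect complex $P\in\D^{\leq n+1}$, supported on $W$, with $\HH^{n+1}(P)=M$.

Let $A\to P\to B$ be the truncation triangle of $P$. By lemma \ref{basic}, $A$ and $B$ are supported on $W$, and $B=\RG_WB\in\D^{\geq n+1}$. It follows that $\tau^{\leq n}A\simeq\tau^{\leq n}P$.

For $i\geq n+1$, the module $\HH^i(A)$ is supported in $W\cap Z^{n+1}$. If $\tau^{\leq i}A$ is perfect, then $\HH^i(A)$ is finitely presented, hence perfect by hypothesis, and so $\tau^{\leq i-1}A$ is perfect. By descending induction $\tau^{\leq n}A$ is perfect. The triangle $\tau^{\leq n}P\to P\to M[-n-1]$ now shows that $M$ is perfect.
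\end{proof}

\begin{prop}\label{coherent}
If $Z^n=\Spec R$ for some $n$, and $Z^\infty=\emptyset$, then $R$ is regular coherent.
\end{prop}

\begin{proof}
Suppose that some finitely presented module $M_n$ is not perfect. Lemma \ref{deeper} gives finitely presented modules $M_{n+1},M_{n+2},\dots$, none of them perfect, with $\Supp M_{i+1}\subseteq\Supp M_i\cap Z^{i+1}$. Their supports are nested, non-empty and closed. Since $\Spec R$ is quasi-compact they have a common point, and this point lies in $Z^\infty$.
\end{proof}

The standard t-structure has $Z^1=\emptyset$. With lemma \ref{basic}(4) we obtain the following.

\begin{cor}\label{general}
A commutative ring $R$ is regular coherent if and only if $\Perf(R)$ admits a bounded t-structure with $Z^\infty=\emptyset$.
\end{cor}

\section{t-structures over regular rings}

Let $R$ be a regular ring. A \textbf{perversity} is a function $\varphi\colon\Spec R\to\mathbb{Z}$ such that $\varphi$ and $\varphi^*=\hgt-\varphi$ are both order preserving. Define subcategories of $\Perf(R)$ by
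\begin{align*}
\U_\varphi&=\{A \mid \tp A_\fp\leq\varphi(\fp)\text{ for all }\fp\},\\
\W_\varphi&=\{B \mid \tp B^\vee_\fp<\varphi^*(\fp)\text{ for all }\fp\}.
\end{align*}
Both are closed under extensions. In finite dimension the next result is a case of the perverse coherent t-structures of Deligne, Arinkin and Bezrukavnikov \cite{ab}, see also \cite[6.9]{ajs}. Their method of Noetherian induction works in any dimension, as we now check.

\begin{prop}\label{perverse}
The pair $(\U_\varphi,\W_\varphi[1])$ is a bounded t-structure on $\Perf(R)$.
\end{prop}

\begin{proof}
The conditions on shifts are clear. Boundedness holds because $\varphi$ and $\varphi^*$ take their minimum values at minimal primes.

Let $A\in\U_\varphi$ and $B\in\W_\varphi$, and put $C=A^\vee\otimes B$. Then $\tp C^\vee_\fp<\hgt\fp$ for all $\fp$. Suppose that $\HH^s(C)$ is the lowest non-zero cohomology of $C$, and let $\fp$ be one of its associated primes. The Auslander--Buchsbaum formula for complexes gives $s=\depth C_\fp=\hgt\fp-\tp C_\fp^\vee\geq1$. Hence $\Hom(A,B)=\HH^0(C)=0$.

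It remains to truncate a perfect complex $P$. Call $\fp$ \textbf{bad} for $P$ if $\tp P^\vee_\fp\geq\varphi^*(\fp)$, and let $\Sigma(P)$ be the closure of the set of bad primes. If $\fp$ is bad and $t=\tp P_\fp^\vee$, then every $\fp'\subseteq\fp$ in $\Supp\HH^t(P^\vee)$ is bad. So $\Sigma(P)$ is a union of components of supports of the $\HH^i(P^\vee)$, and its generic points are bad. We use Noetherian induction on $\Sigma(P)$. If it is empty, then $P\in\W_\varphi$.

Otherwise let $\fp$ be a generic point of $\Sigma(P)$, and put $t=\tp P^\vee_\fp$. The module $N=\HH^t(P^\vee_\fp)$ has finite length, since no smaller prime is bad. The dual of $P^\vee_\fp\to N[-t]$ is a map $N'[-d]\to P_\fp$, where $N'$ has finite length and $d=\hgt\fp-t\leq\varphi(\fp)$. Up to a unit, this map is the localization of a map $N''[-d]\to P$, where $N''$ is a finitely generated $R$-module supported on $V(\fp)$. We have $N''[-d]\in\U_\varphi$. The cone $P'$ satisfies $\Sigma(P')\subseteq\Sigma(P)$ and $\tp (P')^\vee_\fp<t$. After finitely many such steps $\fp$ is no longer bad, so $\Sigma$ has become smaller. The induction hypothesis and the octahedral axiom now give a truncation triangle for $P$.
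\end{proof}

\section{t-structures on the category of perfect complexes}

We now prove theorems \ref{rings}, \ref{schemes} and \ref{classification}. Let $X$ be a quasi-compact, quasi-separated scheme, and let $Z\subseteq X$ be closed with quasi-compact complement. Write $\D_Z(X)$ for the complexes with quasi-coherent cohomology supported on $Z$. We use two facts, which are contained in \cite[3.2, 3.3]{neeman}.
\begin{enumerate}
\item[(F1)] There are $G\in\Perf_Z(X)$ and $a\in\mathbb{Z}$ such that each $E\in\D_Z(X)$ with $\Hom(G[i],E)=0$ for all $i\geq1$ lies in $\D^{\geq-a}$.
\item[(F2)] For each pseudo-coherent $M\in\D_Z(X)$ and each $n$, there is a triangle $P\to M\to C$ with $P\in\Perf_Z(X)$ and $C\in\D^{\leq-n}$.
\end{enumerate}
The idea of truncating a perfect approximation is Neeman's. He first compares the given t-structure with the standard one on all of $X$, which is where finite dimension is needed. We make the comparison at one point at a time.

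\begin{prop}\label{pointwise}
Suppose that $\Perf_Z(X)$ has a bounded t-structure. Let $x\in Z$ be a point of finite grade, and let $M\in\D_Z(X)$ be bounded and pseudo-coherent. Then $M_x$ is perfect over $\mathcal{O}_{X,x}$.
\end{prop}

\begin{proof}
Let $(\U,\V)$ be the t-structure. Some shift of $G$ lies in $\U$, so (F1) gives an integer $b$ with $\V\subseteq\D^{\geq-b}$. The same applies to the dual t-structure, so we may also assume that $\U^\vee\subseteq\D^{\geq-b}$.

Let $x$ correspond to a prime $\fp$ of finite grade in an affine neighbourhood $\Spec R$. Take $Y\in\U$ with $Y_x\neq0$, and put $t=\tp Y_x$. Lemma \ref{depth}, applied to $E=R$ and $W=W_t(Y|_{\Spec R})$, shows that $\grade\fp\geq t-b$. Thus $Y_x\in\D^{\leq g}$ for every $Y\in\U$, where $g=b+\grade\fp$.

After a shift we may assume that $M\in\D^{\geq g+1}$. Choose a triangle $P\to M\to C$ as in (F2), with $n>b$ and $n\geq-g$. Let $A\to P\to B$ be the truncation triangle of $P$, so that $B\in\D^{\geq1-b}$. Write $f\colon P_x\to M_x$ and $q\colon P_x\to B_x$ for the maps on stalks. In $\D(\mathcal{O}_{X,x})$ we have, for degree reasons,
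\[ \Hom(A_x,M_x)=\Hom(C_x[-1],B_x)=\Hom(C_x,M_x)=0. \]
The first vanishing gives $\beta\colon B_x\to M_x$ with $f=\beta q$. The second gives $\alpha\colon M_x\to B_x$ with $q=\alpha f$. Then $(\beta\alpha-1)f=0$, so $\beta\alpha-1$ factors through $C_x$, and it is zero by the third vanishing. So $M_x$ is a retract of the perfect complex $B_x$.
\end{proof}

\begin{proof}[Proof of theorem \ref{schemes}]
Suppose that there is a bounded t-structure, and let $x\in Z$. Every point of a Noetherian scheme has finite grade. Apply proposition \ref{pointwise} to the structure sheaf of the reduced closure of $x$. It shows that the residue field of $\mathcal{O}_{X,x}$ is perfect, so $\mathcal{O}_{X,x}$ is regular. Conversely, if $Z$ lies in the regular locus, then every coherent sheaf supported on $Z$ is perfect, and the standard t-structure restricts to $\Perf_Z(X)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rings}]
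If $R$ is regular coherent, the standard t-structure will do. Conversely, suppose that $\Perf(R)$ has a bounded t-structure.

In case (1), the set $Z^\infty$ contains no maximal ideal, by lemma \ref{basic}(4). It is specialization closed, so it is empty, and corollary \ref{general} applies.

In case (2), a finitely presented module has the form $M=M_0\otimes_{R_0}R$, where $R_0$ is Noetherian, $R_0\to R$ is flat and $M_0$ is finitely generated. In particular $M$ is pseudo-coherent. Let $\fp'$ be a prime of $R$, lying over $\fq\subseteq R_0$. Choose $\fp\subseteq\fp'$ minimal over $\fq R$. Then $\fp$ lies over $\fq$ and has finite grade, so $M_\fp$ is perfect by proposition \ref{pointwise}. By faithful flatness $(M_0)_\fq$ has finite projective dimension. Hence $M_0$ is perfect near $\fq$, and $M$ is perfect near $\fp'$. As $\fp'$ was arbitrary, $M$ is perfect.
\end{proof}

\begin{proof}[Proof of theorem \ref{classification}]
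Given a t-structure, put $\varphi(\fp)=\sup\{n \mid \fp\in Z^n\}\in\mathbb{Z}\cup\{\pm\infty\}$. This function is order preserving, and it determines the aisle by lemma \ref{basic}(2).

We check the weak Cousin condition of \cite{ajs}: if $\fp\subsetneq\fq$ with no prime in between, and $\fq\in Z^n$, then $\fp\in Z^{n-1}$. Suppose not. Let $P$ be a Koszul complex on generators of $\fp$, shifted so that $\tp P=n-1$, and let $A\to P\to B$ be its truncation triangle. Then $\tp A_\fp\leq n-2$, so $\HH^{n-1}(B)_\fp\neq0$. Choose $f\in\fq\smallsetminus\fp$. By lemma \ref{basic}, $B$ is supported on $V(\fp)$ and
\[ \RG_{V(f)}B_\fq=\RG_{V(\fq)}B_\fq\in\D^{\geq n+1}. \]
The triangle $\RG_{V(f)}B_\fq\to B_\fq\to B_\fq[1/f]$ shows that $f$ acts invertibly on the non-zero, finitely generated $R_\fq$-module $\HH^{n-1}(B_\fq)$. This contradicts Nakayama's lemma.

Since $\Spec R$ is connected, $\varphi$ is therefore identically $\infty$, identically $-\infty$, or finite everywhere. The first two cases give the aisles $\Perf(R)$ and $0$. In the third case $Z^\infty=\emptyset$, and $\varphi$ is bounded below because there are finitely many minimal primes. So $R$ is regular by proposition \ref{coherent}. The weak Cousin condition then says that $\varphi$ is a perversity, and the aisle is $\U_\varphi$. Conversely, each perversity gives a bounded t-structure by proposition \ref{perverse}. Different perversities give different aisles, since $(R/\fp)[-n]\in\U_\varphi$ exactly when $n\leq\varphi(\fp)$.
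\end{proof}

\section{A non-coherent ring with a bounded t-structure}

In this section we prove theorem \ref{counter}, using the commutative algebra of appendix \ref{sec:app}. All regular local rings here and in that appendix are countable $\mathbb{Q}$-algebras, and modules over them are finitely generated.

\begin{definition}
A local homomorphism $R\to S$ of regular local rings is \textbf{$d$-flat} if $\hgt\fq\geq\min(d,\hgt\fp)$ whenever a prime $\fq$ of $S$ lies over a prime $\fp$ of $R$.
\end{definition}

A composite of $d$-flat maps is $d$-flat, and a $d$-flat map is $d'$-flat for $d'\leq d$. A $1$-flat map is injective. By going down, a map which is flat at all primes of $S$ of height less than $d$ is $d$-flat.

To a finite or infinite sequence of positive integers $c_1<c_2<\cdots$ we attach the functions
\[ \pi(m)=\#\{i \mid c_i\leq m\},\qquad \pi^*(m)=m-\pi(m)\qquad (m\geq0). \]
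Both are non-negative and non-decreasing. So $\pi\circ\hgt$ is a perversity on every regular ring.

\begin{definition}
A triangle $A\to P\to B$ of perfect complexes over a regular local ring is a \textbf{$(\pi,d)$-truncation} of $P$ if, for every prime $\fp$,
\begin{align}
\tp A_\fp&\leq\pi(\min(d,\hgt\fp)),\label{condA}\\
\tp B^\vee_\fp&<\pi^*(\min(d,\hgt\fp)).\label{condB}
\end{align}
\end{definition}

Such a triangle is a truncation triangle for $\pi\circ\hgt$, and it is a $(\pi,d')$-truncation for all $d'\geq d$. The notion depends only on the values of $\pi$ on $[0,d]$. Each of the two conditions is preserved by extensions and by $d$-flat base change. The next proposition is the inductive step of the construction.

\begin{prop}\label{step}
Let $\pi$ be attached to $c_1<\dots<c_n=c$, where $c\geq3$. Let $(R,\fm)$ be a regular local ring of dimension $c$, let $M$ be a non-zero $R$-module of depth $0$, and let $P\in\Perf(R)$. Then there is a $(c-1)$-flat map $R\to R'$, with $d=\dim R'>c$, such that $M\otimes_RR'$ has depth $0$ and $P\otimes_RR'$ has a $(\pi,d-1)$-truncation.
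\end{prop}

\begin{proof}
Note that $\pi(c-1)=n-1$, that $\pi(m)=n$ for $m\geq c$, and that $\pi^*(c-1)=\pi^*(c)=c-n$.

By proposition \ref{perverse}, $P$ has a truncation triangle $A\to P\to B$ for the perversity $\pi\circ\hgt$. We have $A\in\D^{\leq n}$, and $N_1=\HH^n(A)$ has finite length. The complex $A'=\tau^{\leq n-1}A$ satisfies \eqref{condA} for $d=c-1$. Since $\pi^*(c-1)=\pi^*(c)$, the complex $B$ satisfies \eqref{condB} for $d=c-1$. Let $N_2=\Gamma_\fm M$, which is non-zero.

Proposition \ref{extension} gives a $(c-1)$-flat map $R\to S$ and a surjection of modules $N_1\otimes_RS\to E$ with these properties: the kernel is supported in height at least $c$, the associated primes of $E$ have height $c-1$, and
\[ \pd_SE\leq2c-1,\qquad \pd_S(N_2\otimes_RS)\geq2c+1. \]
Let $C$ be the fibre of the induced map $N_1\otimes^{\mathbf{L}}_RS\to E$. Then $P\otimes_RS$ is an iterated extension of
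\[ A'\otimes_RS,\qquad C[-n],\qquad E[-n],\qquad B\otimes_RS, \]
in this order. We claim that, for $d=2c$, the first two satisfy \eqref{condA} and the last two satisfy \eqref{condB}. For the outer two this follows from $(c-1)$-flatness.

The complex $C$ lies in $\D^{\leq0}$. It is supported on $V(\fm S)$, hence in height at least $c-1$, and $\HH^0(C)$ is supported in height at least $c$. So $C[-n]$ satisfies \eqref{condA}.

For $\fq\in\Supp E$ we have $\tp (E[-n])^\vee_\fq=\pd E_\fq-n$. If $\hgt\fq=c-1$, this is $c-1-n$, which is less than $\pi^*(c-1)$. If $\hgt\fq\geq c$, then $\fq$ is not associated to $E$, so
\[ \pd E_\fq-n\leq\min(2c,\hgt\fq)-1-n<\pi^*(\min(2c,\hgt\fq)). \]
This proves the claim. By the octahedral axiom, $P\otimes_RS$ has a $(\pi,2c)$-truncation.

The module $M/N_2$ has projective dimension at most $c-1$. By lemma \ref{tor}(1), the sequence
\[ 0\to N_2\otimes_RS\to M\otimes_RS\to(M/N_2)\otimes_RS\to0 \]
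is exact, and its last term has projective dimension at most $c-1$. Therefore $d=\pd_S(M\otimes_RS)$ is at least $2c+1$. By lemma \ref{cut} there is a $d$-flat map $S\to R'$ with $\dim R'=d$. By lemma \ref{tor}(1) again, $M\otimes_RR'$ has projective dimension $d$, so it has depth $0$. The $(\pi,2c)$-truncation survives the base change to $R'$, and $2c\leq d-1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
Let $R_1$ be the localization of $\mathbb{Q}[z_1,z_2,z_3]$ at the origin, and put $c_1=3$. We construct regular local rings $R_1\to R_2\to\cdots$, of dimensions $c_1<c_2<\cdots$, such that $R_n\to R_{n+1}$ is $(c_n-1)$-flat and $M_n=R_n/(z_1,z_2,z_3)$ has depth $0$.

Fix a surjection $n\mapsto(r(n),s(n))$ from the positive integers to pairs of positive integers, with $r(n)\leq n$. Each $R_r$ is countable. So, once it has been constructed, we can list the bounded complexes of finite free $R_r$-modules as $P_{r,1},P_{r,2},\dots$. We obtain $R_{n+1}$ by applying proposition \ref{step} to $R_n$, $M_n$ and $P_{r(n),s(n)}\otimes R_n$.

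Let $R=\colim R_n$, a countable local domain. Let $\pi$ be attached to the infinite sequence $(c_n)$. On $[0,c_{n+1}-1]$ it agrees with the function used at step $n$. Hence $P_{r(n),s(n)}\otimes R_{n+1}$ has a $(\pi,c_{n+1}-1)$-truncation. For $m\geq n+1$ the map $R_{n+1}\to R_m$ is $(c_{n+1}-1)$-flat, so this triangle remains a truncation triangle for $\pi\circ\hgt$ over $R_m$.

\emph{The t-structure.} Let $\U\subseteq\Perf(R)$ consist of the objects isomorphic to some $A\otimes_{R_n}R$, where $A\in\Perf(R_n)$ and $A\otimes_{R_n}R_m\in\U_{\pi\circ\hgt}$ for all $m\geq n$. Define $\W$ in the same way from $\W_{\pi\circ\hgt}$. Then $\U[1]\subseteq\U$ and $\W[-1]\subseteq\W$. For $A,B\in\Perf(R_n)$ we have
\[ \Hom(A\otimes R,B\otimes R)=\colim_m\Hom(A\otimes R_m,B\otimes R_m), \]
so $\Hom(\U,\W)=0$ by proposition \ref{perverse}. Every perfect complex over $R$ is isomorphic to some $P_{r,s}\otimes R$. By the previous paragraph it lies in a triangle with outer terms in $\U$ and $\W$. So $(\U,\W[1])$ is a t-structure. Since $\pi$ and $\pi^*$ are non-negative, a bounded complex of finite free modules lies in $\U$ if it is concentrated in degrees $\leq0$, and in $\W$ if it is concentrated in degrees $\geq1$. So the t-structure is bounded.

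\emph{Failure of coherence.} Put $H_n=\Tor_1^{R_n}(M_n,R_{n+1})$. The higher Tor modules vanish by lemma \ref{tor}(2). If $H_n$ were zero, we would have $\pd M_{n+1}=\pd M_n$. But these numbers are $c_{n+1}$ and $c_n$, so $H_n\neq0$. Tensoring the triangle $H_n[1]\to M_n\otimes^{\mathbf{L}}_{R_n}R_{n+1}\to M_{n+1}$ with $R$ gives an exact sequence
\[ \Tor_2^{R_{n+1}}(M_{n+1},R)\to H_n\otimes_{R_{n+1}}R\to\Tor_1^{R_n}(M_n,R). \]
The first term vanishes, by lemma \ref{tor}(2) and passage to the colimit. The second is non-zero, because $H_n$ is finitely generated and $R_{n+1}\to R$ is local. So $\Tor_1^{R_n}(M_n,R)\neq0$ for every $n$.

Now $\Tor_1^{R_n}(M_n,R)$ is the module of syzygies of $(z_1,z_2,z_3)$ over $R$, modulo the submodule generated by the syzygies over $R_n$. Any finite set of syzygies is defined over some $R_n$. Hence the module of syzygies is not finitely generated, and the ideal $(z_1,z_2,z_3)R$ is not finitely presented.
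\end{proof}

Without commutativity, duality exchanges left and right modules, and counterexamples are much easier to find. The following one answers \cite[Question 2]{bcmpz} in the negative.

\begin{example}\label{noncomm}
Let $k$ be a field. Let $\Lambda$ be the $k$-algebra with basis $1$, $e_i$, $a_i$ for $i\geq0$, where the $e_i$ are orthogonal idempotents, $a_i=e_{i+1}a_ie_i$ and $a_ia_j=0$. The span $\Lambda_n$ of $1$ and the $e_i,a_i$ with $i<n$ is the radical square zero algebra of the linearly oriented quiver $A_{n+1}$. It has finite global dimension, and its indecomposable modules are simple or projective. Every finitely presented $\Lambda$-module, on either side, is induced from some $\Lambda_n$.

As a left $\Lambda_n$-module, $\Lambda$ is the direct sum of $\Lambda_n$ and copies of the projective module $\Lambda_n(1-e_0-\dots-e_{n-1})$. So induction of right modules is exact, and every finitely presented right $\Lambda$-module is perfect. Thus the perfect complexes of right modules have a bounded t-structure. Applying $\Hom_\Lambda(-,\Lambda)$, so do the perfect complexes of left modules.

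A finitely presented left module is a direct sum of a projective module and simple modules $S_i=\Lambda e_i/\Lambda a_i$. The module $S_i$ has the resolution $\cdots\to\Lambda e_{i+1}\to\Lambda e_i$, with maps given by right multiplication by the $a_j$. So $\Lambda$ is left coherent. But $\Ext^i_\Lambda(S_0,S_i)\neq0$ for all $i$, so $\Lambda$ is not left regular.
\end{example}

\appendix

\section{Non-flat extensions of regular local rings}\label{sec:app}

Here we prove the results on $d$-flat maps used above. Tensor products in this appendix are not derived.

\begin{lem}\label{tor}
Let $R\to S$ be $d$-flat, and let $M$ be an $R$-module.
\begin{enumerate}
\item If $\pd_RM\leq d$, then $\Tor_i^R(M,S)=0$ for $i\geq1$, and $\pd_S(M\otimes_RS)=\pd_RM$.
\item If $d=\dim R-1\geq0$, then $\Tor_i^R(M,S)=0$ for $i\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that some $\Tor_i^R(M,S)$ with $i\geq1$ is non-zero. Let $\fq$ be minimal in the union of the supports of these modules, and let $\fq$ lie over $\fp$. The minimal resolution of $M_\fp$ has length at most $\min(d,\hgt\fp)\leq\depth S_\fq$. Its base change to $S_\fq$ has positive homology of finite length. By the acyclicity lemma of Peskine and Szpiro \cite[I.1.8]{ps} this homology vanishes, a contradiction. So the minimal resolution of $M$ remains a minimal resolution over $S$.

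(2) Apply (1) to a first syzygy of $M$.
\end{proof}

\begin{lem}\label{cut}
Let $(S,\mathfrak{n})$ be a regular local ring, and let $0\leq d\leq\dim S$. Then there is a $d$-flat map $S\to S'$ with $\dim S'=d$.
\end{lem}

\begin{proof}
By induction it suffices to treat $d=s-1$, where $s=\dim S$. Let $v_1,\dots,v_s$ be a regular system of parameters. Take the generic hyperplane section
\[ S'=S[b_1,\dots,b_s]_{\mathfrak{n}[b]}/(b_1v_1+\dots+b_sv_s), \]
which is regular local of dimension $s-1$. A non-maximal prime of $S'$ misses some $v_i$. At such a prime we can solve for $b_i$, so $S'$ is flat over $S$ there.
\end{proof}

The element $w$ in the next proof is modelled on Burch's ideals with three generators and large projective dimension \cite{burch}. The point for us is that the bound in (1) does not depend on $L$.

\begin{prop}\label{extension}
Let $(R,\fm)$ be a regular local ring of dimension $c\geq3$. Let $N_1$ and $N_2$ be modules of finite length with $N_2\neq0$, and let $L$ be an integer. Then there is a $(c-1)$-flat map $R\to S$ with the following properties.
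\begin{enumerate}
\item There is a surjection $N_1\otimes_RS\to E$, with kernel supported in height at least $c$, such that all associated primes of $E$ have height $c-1$ and $\pd_SE\leq2c-1$.
\item $\pd_S(N_2\otimes_RS)\geq L$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h=c-1\geq2$, and let $x_1,\dots,x_h,\xi$ be a regular system of parameters of $R$. Choose $e\geq1$ such that $\fm^e$ kills $N_1$ and $N_2$. Let $\ell\geq2$ be an integer, which will be taken large at the end.

\emph{The ring $S$.} Take variables $u_{ja}$ and $y_a$, for $1\leq j\leq\ell$ and $1\leq a\leq h$. Let $T$ be the localization of
\[ R[u,y]\big/\bigl(x_a-u_{1a}u_{2a}\cdots u_{\ell a} \mid 1\leq a\leq h\bigr) \]
at $(\fm,u,y)$. The displayed ring is free over $R$, on the monomials not divisible by any $u_{1a}\cdots u_{\ell a}$. So $T$ is flat over $R$. It is regular, with regular system of parameters $u,y,\xi$. Define
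\[ t_j=\prod_{i\neq j}\prod_{a=1}^hu_{ia},\qquad w=\sum_{j=1}^\ell t_j^e+\sum_{a=1}^hy_ax_a^e,\qquad S=T/(\xi-w). \]
Then $S$ is regular, with regular system of parameters $u,y$. The $x_a$ form a regular sequence in $S$, so a prime of height less than $h$ misses some $x_a$. At such a prime we can solve $\xi=w$ for $y_a$, so $S$ is flat over $R$ there. Hence $R\to S$ is $h$-flat. For an $S$-module $F$, the Auslander--Buchsbaum formula gives $\pd_SF=\pd_TF-1$.

\emph{Modules of finite length.} The ring $T/\fm T$ is a reduced complete intersection. Its minimal primes are
\[ \fp_\sigma=(\xi,u_{\sigma(1)1},\dots,u_{\sigma(h)h}),\qquad\sigma\colon\{1,\dots,h\}\to\{1,\dots,\ell\}. \]
We write $\fp_j$ when $\sigma$ is constant with value $j$. Let $N\neq0$ be an $R$-module killed by $\fm^e$, and put $\widetilde N=N\otimes_RT$. This module is filtered by copies of $T/\fm T$. So it is Cohen--Macaulay of projective dimension $c$, and its associated primes are the $\fp_\sigma$.

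In $T_{\fp_\sigma}$, the element $u_{\sigma(a)a}$ is a unit multiple of $x_a$. Therefore $u_{\sigma(a)a}^e$ kills $\widetilde N_{\fp_\sigma}$. If $\sigma$ is not constant, then each $t_j$ is divisible by some $u_{\sigma(a)a}$. On the other hand, $w\equiv t_j^e$ modulo $\fp_j$, and $t_j\notin\fp_j$. We conclude that
\begin{equation}\label{dichotomy}
\begin{gathered}
w\text{ kills }\widetilde N_{\fp_\sigma}\text{ if $\sigma$ is not constant,}\\
\xi-w\text{ is a unit in }T_{\fp_j}\text{ for each }j.
\end{gathered}
\end{equation}

\emph{Proof of (1).} We may assume that $N_1\neq0$. Put $G=(N_1/\xi N_1)\otimes_RT$ and $Y=V(\fp_1)\cup\dots\cup V(\fp_\ell)$, and let $E=G/\Gamma_YG$. The associated primes of $E$ are the $\fp_\sigma$ with $\sigma$ not constant. By \eqref{dichotomy}, both $\xi$ and $w$ kill $E$. So $E$ is an $S$-module, its associated primes have height $c-1$ in $S$, and it is a quotient of $N_1\otimes_RS=\widetilde N_1/(\xi-w)\widetilde N_1$. By \eqref{dichotomy} again, the map $N_1\otimes_RS\to E$ is an isomorphism at every $\fp_\sigma$. Its kernel is therefore supported in height at least $c+1$ in $T$, which is height at least $c$ in $S$.

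For $i\neq j$, the ideal $\fp_i+\fp_j$ has height $c+h\geq c+2$. Since $G$ is Cohen--Macaulay of codimension $c$, its local cohomology with support in any union of the sets $V(\fp_i+\fp_j)$ vanishes in degrees $0$ and $1$. The Mayer--Vietoris sequence then gives
\[ \Gamma_YG=\bigoplus_{j=1}^\ell\Gamma_{\fp_j}G. \]
Let $T_0$ be the localization of $R[v_1,v_1',\dots,v_h,v'_h]/(x_a-v_av_a')$ at $(\fm,v,v')$. It is regular of dimension $2h+1$, with regular system of parameters $v,v',\xi$. For fixed $j$, define $T_0\to T$ by $v_a\mapsto u_{ja}$ and $v'_a\mapsto\prod_{i\neq j}u_{ia}$. This map takes $v,v',\xi$ to a regular sequence, so it is flat. It follows that
\[ \Gamma_{\fp_j}G=\Gamma_{(v,\xi)}\bigl((N_1/\xi N_1)\otimes_RT_0\bigr)\otimes_{T_0}T \]
has projective dimension at most $2h+1$. Hence $\pd_TE\leq2h+2$, and $\pd_SE\leq2h+1=2c-1$.

\emph{Proof of (2).} Let $N'\neq0$ be the kernel of $\xi$ on $N_2$, and let $Q$ be the image of the map $\widetilde{N}'\to\bigoplus_j\widetilde{N}'_{\fp_j}$. Let $K$ be the kernel of $\xi-w$ on $\widetilde N_2$. An element of $\widetilde N_2$ is zero if it is zero at every $\fp_\sigma$. So, by \eqref{dichotomy}, $K$ consists of the elements which are killed by $\xi$ and are zero at each $\fp_j$. We get exact sequences
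\[ 0\to K\to\widetilde{N}'\to Q\to0,\qquad 0\to K\to\widetilde N_2\to\widetilde N_2\to N_2\otimes_RS\to0. \]
They show that $\pd_TQ\leq\max(c+1,\pd_T(N_2\otimes_RS))$. It is therefore enough to prove that $\pd_TQ$ tends to infinity with $\ell$.

We work over the regular local ring $\overline T=T/(\xi)$, with the ideals
\[ J=\bigcap_{j=1}^\ell(u_{j1},\dots,u_{jh}),\qquad J'=\bigcap_{j=1}^\ell(u_{j1}^e,\dots,u_{jh}^e). \]
The ideal $J'$ kills $Q$. The construction of $Q$ is functorial in $N'$, and for $R/\fm$ in place of $N'$ it gives $\overline T/J$. Choose a surjection $N'\to R/\fm$ and a preimage of $1$. These give maps
\[ \overline T/J'\to Q\to\overline T/J \]
whose composite is the natural surjection. Put $r=\ell(h-1)+1$. We claim that the induced map
\[ \Ext^r_{\overline T}(\overline T/J,\overline T)\to\Ext^r_{\overline T}(\overline T/J',\overline T) \]
is non-zero. This is an instance of a theorem of Musta\c{t}\u{a} \cite{mustata} on monomial ideals, and here it can be seen directly.

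The ideal $(u_{j1},\dots,u_{jh})$ is resolved by its Koszul complex with the term of degree zero removed. This resolution has length $h-1$, and its last term has rank one. Since the $\ell$ ideals involve disjoint sets of variables, and $\mathbb{Q}[u]\to\overline T$ is flat, the tensor product of these resolutions resolves $J$. The same holds for $J'$. So the two Ext modules are $\overline T/(u_{ja})_{j,a}$ and $\overline T/(u^e_{ja})_{j,a}$. The natural comparison of Koszul complexes identifies the map between them with multiplication by $\prod_{j,a}u_{ja}^{e-1}$, which is non-zero.

This map factors through $\Ext^r_{\overline T}(Q,\overline T)$. Hence $\pd_TQ>\pd_{\overline T}Q\geq\ell(h-1)+1$. Since $h\geq2$, property (2) holds for all large $\ell$.
\end{proof}

\end{document}
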